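\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Auts}{\Aut_{\mathrm{s}}}

\title{Surjectivity of specialization for automorphisms of K3 surfaces}
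\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Supersingular K3 surfaces have many automorphisms that do not lift to characteristic $0$.
We show that their symplectic automorphisms nevertheless all come from characteristic $0$, and from a single surface.
Every supersingular K3 surface, in any characteristic, has a projective lift over the Witt vectors, of Picard number $5$,
for which the specialization map between the symplectic automorphism groups is surjective.
The proof rests on a Lefschetz-type theorem for orthogonal groups of hyperbolic lattices modulo reflections.
For the Fermat quartic in characteristic $3$ we obtain the entire automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

In this article $k$ is an algebraically closed field of characteristic $p \geq 0$ and $X_0$ is a K3 surface over $k$.
A \emph{lift} of $X_0$ is a smooth projective scheme $\cX$ with special fiber $X_0$
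over a complete discrete valuation ring $\cO_K$ whose residue field is $k$ and whose fraction field $K$ has characteristic $0$.
We write $X$ for its generic fiber.

An automorphism of $X$ defines a birational self-map of $\cX$, which is an isomorphism outside finitely many curves of $X_0$.
Since $X_0$ is minimal, we obtain the \emph{specialization map}
\[
 \spe \colon \Aut(X) \to \Aut(X_0)
\]
of Matsumoto \cite[Proposition 2.2]{Mat}.
We ask how much of $\Aut(X_0)$ comes from characteristic $0$ in this way.

For abelian varieties the corresponding map is injective and compatible with cohomology,
and for a supersingular abelian surface its image always has infinite index.
The known results on K3 surfaces suggest a similar picture.
If $X_0$ has finite height, then a subgroup of finite index of $\Aut(X_0)$ acts on a suitable lift
(Lieblich--Maulik \cite{LiM}, Jang \cite{Jan1}).
If $X_0$ is supersingular, an automorphism may have a Salem polynomial of degree $22$ as its characteristic polynomial on $H^2$,
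and then none of its nontrivial powers acts on any lift (Esnault--Oguiso \cite{EO}).
Such automorphisms exist on every supersingular K3 surface in odd characteristic \cite{EOY,Sch,Shi,Yu,Bra}.

However, because of flops, $\spe$ need not be compatible with cohomology.
Matsumoto \cite[Section 7]{Mat} found, by a computer-aided calculation on the Fermat quartic in characteristic $3$,
one automorphism of Salem degree $22$ that is a specialization.
Our main result says that this phenomenon is general, and that one lift accounts for all symplectic automorphisms at once.
Denote by $\Auts \subset \Aut$ the subgroup of \emph{symplectic} automorphisms, those fixing a nonzero global $2$-form $\omega$.

\begin{thm} \label{thm:main}
Let $X_0$ be a supersingular K3 surface, of any Artin invariant and in any characteristic $p > 0$.
Then $X_0$ has a lift over the ring of Witt vectors $W(k)$ such that $X$ has geometric Picard number $5$ and
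\[
 \spe \colon \Auts(X) \to \Auts(X_0)
\]
is surjective.
The image of $\Aut(X)$ is $\{ g \in \Aut(X_0) \mid g^* \omega = \pm \omega \}$.
\end{thm}

Thus a symplectic automorphism that acts irreducibly on $\NS(X_0) \otimes \bQ \cong \bQ^{22}$
is the specialization of one that is the identity on a subspace of $H^2$ of dimension $17$.
The theorem applies equally to wild automorphisms, such as the symplectic ones of order $11$ in characteristic $11$.

\begin{cor} \label{cor:all}
Every K3 surface $X_0$ in characteristic $p > 0$ has a lift over $W(k)$ for which the image of $\spe$ has finite index in $\Aut(X_0)$.
If $p \geq 23$, the lift can be chosen so that the image contains $\Auts(X_0)$.
\end{cor}

For $p \geq 5$, all automorphisms of a general supersingular K3 surface of given Artin invariant $\sigma \geq 2$ act on $\omega$ by $\pm 1$ \cite{Jan2}.
For these surfaces Theorem \ref{thm:main} gives the whole of $\Aut(X_0)$.
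We also obtain the whole group for the Fermat quartic in characteristic $3$, the surface studied in \cite{EO} and \cite{Mat} (Theorem \ref{thm:fermat}).
In general some condition on the action on $\omega$ is unavoidable (Remark \ref{rem:obstruction}).

The same method applies in residue characteristic $0$.

\begin{thm} \label{thm:char0}
Let $p = 0$, and let $X_0$ have Picard number $\rho \geq 6$.
Assume that the discriminant group of $\NS(X_0)$ can be generated by $\rho - 4$ elements, which is automatic if $\rho \geq 13$.
Then $X_0$ has a lift over $k[[t]]$ such that $X$ has geometric Picard number $5$ and $\spe \colon \Auts(X) \to \Auts(X_0)$ is surjective.
\end{thm}

The proofs go as follows.
For an even hyperbolic lattice $L$, let $\Gamma(L)$ be the group of isometries that preserve the positive cone and act trivially on the discriminant group.
Let $\cW(L) \subset \Gamma(L)$ be the Weyl group, generated by the reflections in vectors of square $-2$.
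It is a normal subgroup, typically of infinite index.
The actions of $g$ and $\spe(g)$ on cohomology agree modulo the Weyl group of $\NS(X_0)$ (Section \ref{sec:specialization}).
This relation underlies the criteria of Chiarellotto--Lazda--Liedtke \cite{CLL} and Zhao \cite{Zha} for extending finite group actions to smooth models.
Here it reduces our theorems to the following statement, which resembles the Lefschetz hyperplane theorem for fundamental groups.

\begin{thm} \label{thm:lefschetz-intro}
Let $L$ be an even hyperbolic lattice of rank $n \geq 6$ that is admissible (a condition on $L$ modulo each prime, see Definition \ref{defn:admissible}).
Then $L$ has a primitive admissible hyperbolic sublattice $L'$ of rank $n-1$ such that $\Gamma(L') \to \Gamma(L)/\cW(L)$ is surjective.
\end{thm}

We take $L' = v^\perp$, and have to show that $v$ has the same orbit under $\Gamma(L)$ as under $\cW(L)$.
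Suppose that the hyperplanes $v^\perp$ and $(\gamma v)^\perp$ meet in the hyperbolic space.
Then joining $v$ to $\gamma v$ by two reflections amounts to solving an \emph{indefinite} quadratic equation,
and there is a local-global principle (Section \ref{sec:roots}).
In Section \ref{sec:lefschetz} we choose $v$, and generators $\gamma$ of $\Gamma(L)$ modulo $\cW(L)$,
so that the hyperplanes meet and all the local conditions hold.
In Section \ref{sec:proof} we apply this seventeen times to prove Theorem \ref{thm:main}.
Section \ref{sec:fermat} treats the Fermat quartic.

The use of strong approximation to produce reflections is inspired by Kneser \cite{Kne},
who treats lattices of real Witt index at least $2$, where the reflections generate a subgroup of finite index.
In hyperbolic lattices, stabilizers of roots can be described through Coxeter diagrams (Brink \cite{Bri}, Borcherds \cite{Bor}).
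Our vectors $v$ have large negative square, and no knowledge of the Coxeter diagram is required.

\section{Specialization and Weyl groups} \label{sec:specialization}

All lattices are even and nondegenerate.
We write $(x,y)$ for the bilinear form, $q(x) = (x,x)/2$, and $L^\vee$ for the dual of $L$.
A lattice of rank $n$ is \emph{hyperbolic} if its signature is $(1,n-1)$.
A \emph{root} is a vector $r \in L$ with $q(r) = -1$, and its reflection is $s_r(x) = x + (x,r) r$.

Let $M$ be a hyperbolic sublattice of a lattice $L$, and extend $\gamma \in \Gamma(M)$ by the identity on $M^\perp$.
The orthogonal projection to $M \otimes \bQ$ maps $L^\vee$ into $M^\vee$, so $(\gamma - 1) L^\vee \subset M$.
Hence $\gamma$ preserves $L$ and acts trivially on $L^\vee/L$.
If $L$ is hyperbolic, we regard $\Gamma(M)$ as a subgroup of $\Gamma(L)$ in this way.
If moreover $M$ is primitive, then $L^\vee \to M^\vee$ is surjective,
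so $\Gamma(M)$ consists of all the elements of $\Gamma(L)$ that fix $M^\perp$ pointwise.

\begin{defn}
A hyperbolic sublattice $M$ of a hyperbolic lattice $L$ is \emph{full} if $\Gamma(L) = \cW(L) \Gamma(M)$.
\end{defn}

Since $\cW(M) \subset \cW(L)$, a full sublattice of a full sublattice is full.

Now let $\cX$ be a lift of $X_0$, and put $N = \NS(X_0)$ and $S = \NS(X_{\overline K})$.
Fix a prime $l \neq p$ and use $\cX$ to identify
\[
 H^2_l := H^2_{\text{\'et}}(X_{\overline K}, \bQ_l(1)) = H^2_{\text{\'et}}(X_0, \bQ_l(1)).
\]
Then $S \subset N \subset H^2_l$. We let $\Gamma(N)$ act on $H^2_l$, trivially on $N^\perp$.

We use two standard facts on K3 surfaces over algebraically closed fields.
The ample cone is a chamber for the Weyl group, which permutes the chambers simply transitively \cite[Chapter 8]{Huy}.
The automorphism group acts faithfully on $H^2_l$ (\cite[Chapter 15]{Huy} and \cite[Theorem 1.4]{Keu}).
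As $k$ is algebraically closed, the absolute Galois group of $K$ acts trivially on $H^2_l$.
It therefore acts trivially on $S$ and on $\Aut(X_{\overline K})$, and so $\Aut(X) = \Aut(X_{\overline K})$.

If $g \in \Aut(X)$ multiplies a generator of $H^0(\cX, \Omega^2_{\cX/\cO_K})$ by $\zeta$,
then $\spe(g)$ multiplies $\omega$ by the reduction of $\zeta$.
In particular $\spe(\Auts(X)) \subset \Auts(X_0)$.

The next lemma is essentially known; compare \cite{BR} and \cite[Theorem 7.6]{CLL}.

\begin{lem} \label{lem:weyl}
For every $g \in \Aut(X)$ we have $g^* \in \cW(N) \spe(g)^*$ as operators on $H^2_l$.
\end{lem}

\begin{proof}
Let $\cY$ and $\cY'$ be proper smooth models of $X$, possibly algebraic spaces.
Their special fibers are canonically identified with $X_0$ \cite[Proposition 4.7]{LM},
and their base change isomorphisms differ by an isometry $\theta$ of $H^2_{\text{\'et}}(X_0, \bQ_l(1))$.
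We claim that $\theta \in \cW(N)$.
The lemma is the case where $\cY = \cX$ and $\cY'$ is $\cX$ with the identification of its generic fiber twisted by $g$.

Fix an ample line bundle on $X$.
Each model can be transformed by finitely many flops into one on which this bundle is nef,
and two models of the latter kind contract to the same projective model \cite[Propositions 4.2 and 4.5--4.7]{LM}.
So we may assume that $\cY$ and $\cY'$ map to a common model, by morphisms that contract an ADE configuration of curves $E_i \subset X_0$ and nothing else.

The isometry $\theta$ is induced by the special fiber of the closure of the diagonal of $X$ in $\cY \times_{\cO_K} \cY'$ \cite[Lemma 5.6]{LM}.
This cycle has the form $\Delta + \sum a_{ij} E_i \times E_j$, where $a_{ij} \in \bZ$ vanishes unless $E_i$ and $E_j$ are contracted to the same point.
Hence
\[
 \theta(x) = x + \sum a_{ij} (x,E_j) E_i .
\]
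So $\theta$ is the identity on the orthogonal complement of the $E_i$.
It preserves the root lattice of each connected component of the configuration, and acts trivially on its discriminant group.
Such an isometry of an irreducible ADE lattice belongs to its Weyl group.
\end{proof}

\begin{prop} \label{prop:criterion}
Let $\cX$ be a lift of $X_0$.
\begin{enumerate}
\item Assume that $S$ contains a full sublattice $M$ of $N$.
Then every $\gamma_0 \in \Gamma(N)$ that preserves the ample cone of $X_0$ is equal, on $H^2_l$, to $\spe(g)^*$ for some $g \in \Auts(X)$.
\item If $S$ contains a vector $h$ with $q(h) = 1$, then some automorphism of $X$ acts on the $2$-form by $-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Descend $X_{\overline K}$ to a countable algebraically closed field and embed that field in $\bC$.
This gives a complex K3 surface $X_\bC$ with the same N\'eron--Severi lattice and automorphism group,
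and with $H^2(X_\bC,\bZ) \otimes \bQ_l \cong H^2_l$.

(1) Write $\gamma_0 = w \gamma$ with $w \in \cW(N)$ and $\gamma \in \Gamma(M)$.
Choose $w' \in \cW(S)$ such that $w' \gamma$ preserves the ample cone of $X_\bC$.
The element $w' \gamma \in \Gamma(S)$ extends to an isometry of $H^2(X_\bC,\bZ)$ that is the identity on the transcendental lattice.
By the Torelli theorem, $w' \gamma = g^*$ for some $g \in \Auts(X)$.
Since $\cW(S) \subset \cW(N)$, Lemma \ref{lem:weyl} gives $\spe(g)^* \in \cW(N) \gamma_0$.
Both $\spe(g)^*$ and $\gamma_0$ preserve the ample cone of $X_0$, so they are equal.

(2) The Hodge isometry $x \mapsto -x + (x,h) h$ of $H^2(X_\bC,\bZ)$ fixes $h$, hence preserves the positive cone, and it acts by $-1$ on the transcendental lattice.
Compose it with a suitable element of $\cW(S)$ and apply the Torelli theorem.
\end{proof}

\section{Roots with prescribed inner products} \label{sec:roots}

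Let $(V,q)$ be a possibly degenerate quadratic space over $\bF_l$, where now $l$ is any prime.
We denote by $\rk V$ the rank of the bilinear form $(x,y) = q(x+y) - q(x) - q(y)$, and consider the subspace
\[
 Z(V) = \{ z \in V \mid (z,V) = 0,\ q(z) = 0 \}.
\]
A \emph{root} of $V$ is a vector $r$ with $q(r) = -1$ and $(r,V) \neq 0$.
For a lattice $L$ we put $V_l = L/lL$.
By Hensel's lemma a root of $V_l$ lifts to a solution of $q(r) = -1$ in $L \otimes \bZ_l$.

Recall that there is a unique anisotropic plane over $\bF_l$, namely $\bF_{l^2}$ with the norm form.
Its bilinear form is nondegenerate, and it takes each nonzero value $l+1$ times.
A space of dimension at least $3$ with nondegenerate bilinear form contains both an anisotropic plane and a nonzero isotropic vector.
On such a space $q$ therefore takes every value at some nonzero vector.

\begin{defn} \label{defn:admissible}
A lattice $L$ is \emph{admissible} if, for every prime $l$, either $\rk V_l \geq 4$ or $V_l/Z(V_l)$ is an anisotropic plane.
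\end{defn}

\begin{lem} \label{lem:span}
If $L$ is admissible, then each $V_l$ contains an anisotropic plane and is spanned by its roots.
\end{lem}

\begin{proof}
In either case of the definition we can write $V_l = P \perp Q$ with $P$ an anisotropic plane.
A line contains at most two of the $l+1$ roots of $P$, so these roots span $P$.
If $Q = Z(V_l)$, then $y + z$ is a root for every root $y \in P$ and every $z \in Q$.
Otherwise $\rk Q \geq 2$, and $Q$ is spanned by the vectors $z$ with $(z,Q) \neq 0$.
For such $z$ choose $y \in P$ with $q(y) = -1 - q(z)$. Then $y + z$ is a root.
\end{proof}

\begin{lem} \label{lem:local}
Let $\rk V \geq 6$, and let $a,b \in V$ be such that the linear forms $(a,\cdot)$ and $(b,\cdot)$ are independent.
If $l = 2$, assume $q(a) = 0$.
Then for every $c \in \bF_l$ there is $r \in V$ with
\[
 q(r) = -1, \quad (r,a) = 1, \quad (r,b) = c
\]
such that $(r,\cdot)$, $(a,\cdot)$, $(b,\cdot)$ are independent.
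\end{lem}

\begin{proof}
Put $E = \{a,b\}^\perp$. The last condition means $(r,E) \neq 0$.
Let $r_1$ be a solution of the two linear equations, and let $G$ be the Gram matrix of $a,b$.

If $G = 0$, then $a \in E$ and $q(a) = 0$, so $q(r_1 + ta) = q(r_1) + t$.
Take $r = r_1 + ta$ with $q(r) = -1$. We have $(r,E) \neq 0$ because $(r,a) = 1$.

If $G \neq 0$, then $\rk E = \rk V - 4 + \rk G \geq 3$.
So $E$ has a subspace $E'$ of dimension at least $3$ with nondegenerate bilinear form.
After subtracting from $r_1$ its projection to $E'$ we have $(r_1,E') = 0$.
Take $r = r_1 + y$, where $y \in E'$ is nonzero and $q(y) = -1 - q(r_1)$.
\end{proof}

The global input is the following consequence of the Hasse--Minkowski theorem and strong approximation.

\begin{thm}[{\cite[104:3]{OM}}] \label{thm:SA}
Let $\Lambda$ be an indefinite lattice of rank at least $4$, let $y_0 \in \Lambda \otimes \bQ$, and let $c \in \bQ^*$.
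If $q(y) = c$ has a solution in $y_0 + \Lambda \otimes \bZ_l$ for every prime $l$, then it has a solution in $y_0 + \Lambda$.
\end{thm}

\begin{cor} \label{cor:roots}
Let $L$ be an admissible hyperbolic lattice of rank at least $4$.
\begin{enumerate}
\item Given a root of $V_l$ for each $l$ in a finite set of primes, there is a root of $L$ that reduces to all of them.
\item There is $h \in L$ with $q(h) = 1$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) apply Theorem \ref{thm:SA} to a coset of $DL$, where $D$ is the product of the given primes. For (2) apply it to $L$.
The local solutions exist by Lemma \ref{lem:span} and Hensel's lemma.
\end{proof}

\begin{prop} \label{prop:two}
Let $L$ be a hyperbolic lattice of rank $n \geq 6$.
Let $v,v' \in L^\vee$ span a negative definite plane, and assume that $q(v) = q(v')$, that $u := v' - v$ lies in $L$, and that $q(u) < -4$.
If the system
\begin{equation} \label{eq:system}
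 q(r) = -1, \quad (r,v) = 1, \quad (r,u) = q(u)
\end{equation}
has a solution in $L \otimes \bZ_l$ for every prime $l$, then $v' \in \cW(L) v$.
\end{prop}

\begin{proof}
Let $\Pi = \bQ v + \bQ v'$. The lattice $\Lambda = L \cap \Pi^\perp$ has signature $(1,n-3)$.
The two linear equations have a solution $r_1 \in L$, since they have one over every $\bZ_l$.
Their solutions in $L$ form the coset $r_1 + \Lambda$, and likewise over $\bZ_l$.

Write $r_1 = x_0 + y_0$ with $x_0 \in \Pi$ and $y_0 \in \Pi^\perp$.
The component of $x_0$ along $u$ is $u/2$, so $q(x_0) \leq q(u)/4 < -1$.
Hence $c = -1 - q(x_0)$ is nonzero, and Theorem \ref{thm:SA} gives a solution $r \in L$ of \eqref{eq:system}.

Put $r' = r - u$. Then $q(r') = -1$ and $v' + r' = v + r = s_r(v)$.
Comparing the values of $q$ on the two sides gives $(v',r') = 1$.
Therefore $s_{r'}(v') = s_r(v)$.
\end{proof}

\section{A Lefschetz theorem for hyperbolic lattices} \label{sec:lefschetz}

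We prove Theorem \ref{thm:lefschetz-intro} in a more precise form.
The additional control, at the real place and at one prime, will make our lifts projective and unramified.

\begin{thm} \label{thm:lefschetz}
Let $L$ be an admissible hyperbolic lattice of rank $n \geq 6$, and let $C$ be a nonempty open subcone of its positive cone.
Then $L$ has a primitive, admissible, full sublattice $L'$ of rank $n-1$ such that $L' \otimes \bR$ meets $C$.

Moreover, let $l_0$ be a prime and $V' \subset V_{l_0}$ a hyperplane.
Assume either that $V'$ does not contain $Z(V_{l_0})$, or that $l_0$ is odd and $Z(V_{l_0}) = 0$.
Then we can arrange that $L'/l_0 L' = V'$.
\end{thm}

\begin{proof}
Write $\Gamma = \Gamma(L)$ and $\cW = \cW(L)$.
The arithmetic group $\Gamma$ is finitely generated \cite{BH},
so there are $\gamma_1, \dots, \gamma_m \in \Gamma \setminus \cW$ whose images generate $\Gamma/\cW$.
We look for $v \in L^\vee$ with $\gamma_i v \in \cW v$ for all $i$.
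We are free to replace each $\gamma_i$ by another element of $\cW \gamma_i$.

Let $\Sigma$ consist of $l_0$, the primes dividing $2 \det L$, and the primes at most $2m$. Let $D$ be their product.
Say that a prime $l$ is of \emph{type I} if $Z(V_l) \neq 0$, and of \emph{type II} otherwise.
All primes of type I are in $\Sigma$.
If $l$ is of type II, then $\rk V_l \geq 6$.
This is clear for odd $l$.
For $l = 2$ the map $q$ is additive and injective on the radical of the bilinear form, so $\rk V_2 \geq n-1$, and this rank is even.

Choose $v_0 \in L^\vee$ with the following properties at each $l \in \Sigma$.
\begin{itemize}
\item[(I)] If $l$ is of type I, then $(v_0,z_l) = 1$ in $\bF_l$ for some $z_l \in Z(V_l)$, which we fix.
\item[(II)] If $l$ is of type II, then $v_0 \in L \otimes \bZ_l$ and $(v_0,V_l) \neq 0$; if moreover $l = 2$, then $q(v_0) \in 2\bZ_2$.
\end{itemize}
We also require that the kernel of $(v_0,\cdot)$ on $V_{l_0}$ be $V'$.
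These conditions concern only the class of $v_0$ in $L^\vee/DL$, which is the product of its $l$-parts for $l \in \Sigma$,
and they can be met at each $l$ separately.
Properties (I) and (II) are shared, with the same $z_l$, by all $x \in \Gamma v_0$.

\medskip
\emph{Step 1: the primes in $\Sigma$.}
For $x \in \Gamma v_0$ and $l \in \Sigma$, let $u_l(x)$ be the image of $x - v_0 \in L$ in $V_l$.
Call $x$ \emph{good at $l$} if the following holds, according to the type of $l$.
\begin{itemize}
\item[(I)] $u_l(x) \in a - b + \bF_l z_l$ for some roots $a,b$ of $V_l$ with $(a,\cdot)$ and $(b,\cdot)$ independent.
\item[(II)] The forms $(v_0,\cdot)$ and $(u_l(x),\cdot)$ on $V_l$ are independent.
\end{itemize}

Suppose that $x$ is good at $l$, and let $v \equiv v_0$ and $v' \equiv x$ modulo $DL$.
We claim that \eqref{eq:system} is solvable over $\bZ_l$.
By Hensel's lemma it suffices to find a solution $r$ modulo $l$ with $(r,\cdot)$, $(v,\cdot)$, $(u,\cdot)$ independent.
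For type II this is Lemma \ref{lem:local}.
For type I take $r = a + t z_l$, with $t$ chosen so that $(r,v) = 1$.
Then $(r,u) = -2 - (a,b) = q(u)$ in $\bF_l$.
The forms $(r,\cdot) = (a,\cdot)$ and $(u,\cdot) = (a-b,\cdot)$ are independent and vanish at $z_l$, whereas $(v,z_l) = 1$.
This proves the claim.

Next we move a given $x \in \Gamma v_0$ by reflections until it is good at every $l \in \Sigma$.
For each $l \in \Sigma$ there is a root of $V_l$ orthogonal to $x$.
For type I, add a suitable multiple of $z_l$ to any root.
For type II, the kernel of $(x,\cdot)$ has rank at least $4$ and so contains an anisotropic plane.
Hence, given $l \in \Sigma$ and a root $\bar r$ of $V_l$, Corollary \ref{cor:roots} provides a root $r \in L$
that reduces to $\bar r$ and is orthogonal to $x$ modulo the other primes of $\Sigma$.
Replacing $x$ by $s_r(x)$ adds $(x,\bar r) \bar r$ to $u_l(x)$ and leaves the other $u_{l'}(x)$ unchanged.
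So we can treat one prime at a time.

Let $l$ be of type I.
By changing $\bar r$ by a multiple of $z_l$ we can give $(x,\bar r)$ any value.
Thus, modulo $\bF_l z_l$, we can add to $u_l(x)$ any multiple of any root.
The roots span $V_l$, so we can reach every class modulo $\bF_l z_l$.
Since $\rk V_l \geq 2$, roots $a,b$ as in (I) exist, and we can make $x$ good.

Let $l$ be of type II, and suppose that $x$ is not good.
Then the nonzero forms $(x,\cdot)$ and $(v_0,\cdot)$ on $V_l$ are proportional.
Lemma \ref{lem:local} gives a root $\bar r$ with $(x,\bar r) = 1$ and with $(\bar r,\cdot)$ not proportional to $(x,\cdot)$.
The corresponding reflection makes $x$ good.

Finally, the reflection in a root orthogonal to $x$ modulo $D$ changes none of the $u_l(x)$, and has determinant $-1$.
Applying all this to $x = \gamma_i v_0$, we may assume that, for all $i$,
\begin{equation} \label{eq:step1}
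 \gamma_i v_0 \text{ is good at every } l \in \Sigma, \qquad \det \gamma_i = (-1)^{n+1}.
\end{equation}

\medskip
\emph{Step 2: the real place.}
Let $U_0$ be the set of nonzero $x \in L \otimes \bR$ such that $x^\perp$ meets $C$.
It is a nonempty open cone on which $q < 0$.
We arrange, keeping \eqref{eq:step1}, that there is a nonempty open cone $U \subset U_0$ such that, for all $i$ and all $x \in U$,
\begin{equation} \label{eq:step2}
 x \text{ and } \gamma_i x \text{ span a negative definite plane}, \qquad \lvert \tr \gamma_i \rvert > n.
\end{equation}
We start from $U = U_0$ and treat the $\gamma_i$ one after another, shrinking $U$ each time.

Fix a root $r_0 \in L$ and put $\delta = s_{r_0} \gamma_i$.
Then $\delta \neq \pm 1$, because $\gamma_i \notin \cW$ and $\delta$ preserves the positive cone.
There is an isotropic vector $e \in L$ with
\[
 (r_0,e) \neq 0, \qquad (\delta e,e) \neq 0, \qquad e^\perp \cap U \neq \emptyset .
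\]
Indeed, consider these as conditions on the sphere of real isotropic lines.
Two isotropic vectors are orthogonal only if they are proportional, and $\delta$ does not fix all isotropic lines.
So the first two conditions define dense open sets.
The third defines a nonempty open set.
Rational isotropic lines exist by Meyer's theorem, and hence are dense.

Choose $y \in L$ with $(y,e) = 0$ and $q(y) \neq 0$. For $j \in \bZ$ put
\[
 r_j = r_0 + jD \bigl( (r_0,e) y - (r_0,y) e \bigr) - j^2 D^2 q(y) (r_0,e) e ,
\]
the image of $r_0$ under an Eichler transvection.
This is a root congruent to $r_0$ modulo $DL$, and $r_j/j^2$ tends to a nonzero multiple of $e$ as $j \to \infty$.
The element $\gamma' = s_{r_j} \delta \in \cW \gamma_i$ has the same determinant as $\gamma_i$ and the same action on $L^\vee/DL$.
So it satisfies \eqref{eq:step1}. We have
\[
 \tr \gamma' = \tr \delta + (\delta r_j,r_j), \qquad
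 (x,\gamma' x) = (x,\delta x) + (x,r_j)(\delta x,r_j).
\]
Hence $\lvert \tr \gamma' \rvert \to \infty$, and $(x,\gamma' x)/j^4$ tends to a fixed positive multiple of $(x,e)(\delta x,e)$.

The linear forms $(x,e)$ and $(\delta x,e)$ in $x$ are not proportional.
So there is a ball $B \subset U$, with center on $e^\perp$, on which $(\delta x,e)$ does not vanish.
The product $(x,e)(\delta x,e)$ takes both signs on $B$, and therefore so does $(x,\gamma' x)$ for large $j$.
Thus $(x,\gamma' x) = 0$ for some $x \in B$, and then $x$ and $\gamma' x$ span a negative definite plane.
Replace $\gamma_i$ by $\gamma'$, and $U$ by a small open cone around $x$.

\medskip
\emph{Step 3: the primes outside $\Sigma$.}
Let $d_i$ be the largest integer with $(\gamma_i - 1) L \subset d_i L$, and put $A_i = (\gamma_i - 1)/d_i$.
Let $l \notin \Sigma$, so that $l$ is odd and $V_l$ is nondegenerate.
Then $A_i$ is nonzero on $V_l$, and we claim that it is not a scalar.
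If $l \mid d_i$, the identity
\[
 (A_i x,y) + (x,A_i y) + d_i (A_i x,A_i y) = 0
\]
shows that $A_i$ is skew on $V_l$, so it is not a nonzero scalar.
If $l \nmid d_i$ and $A_i$ were a scalar, then $\gamma_i$ would act on $V_l$ as a scalar other than $1$, hence as $-1$.
This contradicts $\det \gamma_i = (-1)^{n+1}$.

Let $Y_i$ be the locus of those $x$ for which $x$ and $A_i x$ are linearly dependent, and let $Y = \bigcup Y_i$.
In a basis of $L$, the locus $Y_i$ is defined by $2 \times 2$ minors, which are integral quadratic forms in $x$.
For $l \notin \Sigma$ and each $i$, one of these minors is nonzero modulo $l$, by the claim.
Since $l > 2m$, it follows that $Y(\bF_l) \neq V_l$.

The set $Y_i(\bC)$ is the union of the eigenspaces of $\gamma_i$, and these have codimension at least $2$.
Indeed, a larger eigenspace would contain a non-isotropic vector.
As $\det \gamma_i = \pm 1$, all eigenvalues would then be $\pm 1$, contrary to $\lvert \tr \gamma_i \rvert > n$.

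We now run an elementary form of Ekedahl's sieve \cite{Eke}.
Choose $v_1 \in L \cap U$ outside $Y(\bC)$.
Let $\Sigma_1$ be the finite set of primes $l \notin \Sigma$ for which $v_1$ reduces into $Y(\bF_l)$,
and let $D_1$ be the product of the primes in $\Sigma \cup \Sigma_1$.
Choose $v_2 \in v_0 + DL$ that reduces outside $Y(\bF_l)$ for all $l \in \Sigma_1$
and does not lie in $Y(\bC) + \bC v_1$, which is a finite union of proper subspaces.
Put
\[
 v(t) = v_2 + t D_1 v_1 .
\]
This line misses $Y(\bC)$.
By the Nullstellensatz, for all but finitely many $l \notin \Sigma$ no $v(t)$ with $t \in \bZ$ reduces into $Y(\bF_l)$.
The same is true for $l \in \Sigma_1$.
For each remaining $l \notin \Sigma$ and each $i$, some minor defining $Y_i$ is nonzero at $v_1$ modulo $l$,
and so restricts to a polynomial in $t$ of degree $2$ over $\bF_l$.
Hence at most $2m < l$ residues of $t$ have to be avoided.

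By the Chinese remainder theorem there are arbitrarily large integers $t$ such that $v = v(t)$ reduces outside $Y(\bF_l)$ for every $l \notin \Sigma$.
For large $t$ we also have $v \in U$, and $q(\gamma_i v - v) < -4$ for all $i$, because $q(\gamma_i v_1 - v_1) < 0$ by \eqref{eq:step2}.
Fix such a $v$.

\medskip
\emph{Step 4: conclusion.}
We apply Proposition \ref{prop:two} to $v$ and $v' = \gamma_i v$.
The system \eqref{eq:system} is solvable at $l \in \Sigma$ by Step 1.
For $l \notin \Sigma$ put $b = A_i v$, so that $u = d_i b$.
The vectors $v$ and $b$ are independent modulo $l$.
So Lemma \ref{lem:local} and Hensel's lemma give $r \in L \otimes \bZ_l$ with $q(r) = -1$, $(r,v) = 1$ and $(r,b) = d_i q(b)$,
and this $r$ solves \eqref{eq:system}.
Hence $\gamma_i v \in \cW v$.

Put $L' = L \cap v^\perp$.
As $v \in U_0$, this lattice is hyperbolic and $L' \otimes \bR$ meets $C$.
The stabilizer of $v$ in $\Gamma$ is $\Gamma(L')$, so the subgroup $\cW \, \Gamma(L')$ contains every $\gamma_i$.
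Thus $L'$ is full.

For each $l$ the space $L'/lL'$ is a hyperplane of $V_l$, and for $l \in \Sigma$ it is the kernel of $(v_0,\cdot)$.
In particular $L'/l_0 L' = V'$.
If $l$ is of type II, this hyperplane has rank at least $6 - 2 = 4$.
If $l$ is of type I, it is a complement of the line $\bF_l z_l \subset Z(V_l)$, so it has the same rank as $V_l$ and the same quotient by $Z$.
Hence $L'$ is admissible.
\end{proof}

Applying the theorem repeatedly, we obtain:

\begin{cor} \label{cor:rank5}
With $L$ and $C$ as in Theorem \ref{thm:lefschetz},
there is a primitive, admissible, full sublattice $M \subset L$ of rank $5$ that contains a vector of $C$. \qed
\end{cor}

\section{Proof of the main theorems} \label{sec:proof}

\subsection{Lifts with prescribed N\'eron--Severi lattice}

Let $R = W(k)$ if $p > 0$, and $R = k[[t]]$ if $p = 0$.
Write $c_1 \colon N \otimes k \to H^1(X_0,\Omega^1)$ for the Chern class map.
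The universal deformation space of $X_0$ over $R$ is $\Spf R[[t_1,\dots,t_{20}]]$.
The locus to which a class $\xi \in N$ extends is defined by one equation $f_\xi$.
On the tangent space $H^1(X_0,T)$, the linear part of $f_\xi$ is given by $c_1(\xi)$ through the perfect pairing
\begin{equation} \label{eq:pairing}
 H^1(X_0,T) \times H^1(X_0,\Omega^1) \to H^2(X_0,\cO);
\end{equation}
see \cite{Del} and \cite[Section 4]{LiM}.

\begin{lem} \label{lem:lift}
Let $M \subset N$ be a primitive sublattice of rank $5$ containing an ample class, and assume that $c_1$ is injective on $M \otimes k$.
Then $X_0$ has a lift over $R$ with $\NS(X_{\overline K}) = M$.
\end{lem}

\begin{proof}
The locus to which $M$ extends is $\Spf B$ with $B \cong R[[t_1,\dots,t_{15}]]$.
The family over it is algebraizable and projective, since $M$ contains an ample class.

Let $\xi \in N \setminus M$. We claim that $f_\xi \neq 0$ in $B$.
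Consider the fiber over the fraction field of $B$, which has characteristic $0$.
On it the Kodaira--Spencer classes of the $\partial/\partial t_i$ span a subspace of $H^1(T)$ of dimension $15$, since they do so on $X_0$.
If $f_\xi = 0$, this subspace is orthogonal to the Chern classes of $M + \bZ\xi$.
These span a space of dimension $6$, because $M + \bZ\xi$ is nondegenerate.
As $15 + 6 > 20$, this is impossible.

The $R$-points of $\Spf B$ form a complete metric space, in which the zero set of a nonzero element of $B$ is closed and nowhere dense.
By Baire's theorem there is an $R$-point at which no $f_\xi$ with $\xi \in N \setminus M$ vanishes.
The corresponding lift $\cX$ has Picard group $M$.
Every class in $\NS(X_{\overline K})$ is Galois invariant, so a nonzero multiple of it comes from $X$ and hence from $\cX$.
Since $M$ is primitive, $\NS(X_{\overline K}) = M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char0}]
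The discriminant group of $N$ is isomorphic to that of the transcendental lattice, so it is generated by $22 - \rho$ elements.
This is at most $\rho - 4$ if $\rho \geq 13$.

The assumption says that $\rk(N/lN) \geq 4$ for all $l$, so $N$ is admissible.
Take $M$ as in Corollary \ref{cor:rank5}, with $C$ the ample cone.
The map $c_1$ is injective in characteristic $0$, so Lemma \ref{lem:lift} applies.
A symplectic automorphism $g_0$ of $X_0$ acts trivially on the transcendental lattice, so $g_0^*$ is an element of $\Gamma(N)$.
By Proposition \ref{prop:criterion}(1) and faithfulness, $g_0 \in \spe(\Auts(X))$.
\end{proof}

\subsection{Supersingular K3 surfaces}

Let $X_0$ be supersingular, that is, of Picard number $22$.
Then $N^\vee/N \cong (\bZ/p\bZ)^{2\sigma}$ with $1 \leq \sigma \leq 10$,
and if $p = 2$ then $(x,x) \in \bZ$ for all $x \in N^\vee$ \cite{Art,RS}.
It follows that $Z := Z(N/pN)$ is the whole radical $pN^\vee/pN$ of the bilinear form, of dimension $2\sigma$.

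The following facts are known from the work of Ogus \cite{Ogu} and Nygaard \cite{Nyg}, at least for odd $p$.
We include proofs that cover $p = 2$.

\begin{lem} \label{lem:ss}\
\begin{enumerate}
\item The lattice $N$ is admissible.
\item The kernel of $c_1$ is contained in $Z \otimes k$ and has dimension at most $\sigma + 1$.
\item Symplectic automorphisms of $X_0$ act trivially on $N^\vee/N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The rank of $N/lN$ is $22$ for $l \neq p$ and $22 - 2\sigma$ for $l = p$.
So we only have to show that the plane $(N/pN)/Z$ is anisotropic when $\sigma = 10$.
If it were not, every $N \otimes \bZ_l$ would contain a unimodular hyperbolic plane, and so would some lattice in the genus of $N$.
Its orthogonal complement would be an even unimodular definite lattice of rank $20$ with the form multiplied by $p$.
No such lattice exists, since $8 \nmid 20$.

(2) Let $H = H^2_{\mathrm{cris}}(X_0/W(k))$.
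It is self-dual, and $N \otimes W(k) \subset H \subset N^\vee \otimes W(k)$.
Put $A = N^\vee/N$ and $E = H/(N \otimes W(k)) \subset A \otimes k$.
Then $E = E^\perp$ for the discriminant bilinear form, so $\dim E = \sigma$.
Hence the kernel of $N \otimes k \to H/pH = H^2_{\mathrm{dR}}(X_0)$ has dimension $\sigma$.
The image lies in $\mathrm{Fil}^1$, and the kernel of $\mathrm{Fil}^1 \to H^1(X_0,\Omega^1)$ is a line.
This gives the bound.
The inclusion holds because $c_1$ respects the bilinear forms.

(3) The map $N/pN \to H/pH$ is injective \cite[Proposition 1.4]{Del}, so $E \cap A = 0$.
Let $\phi$ be the crystalline Frobenius divided by $p$.
It fixes $N$, and so acts on $A \otimes k$ through the Frobenius of $k$.
Every $\phi$-stable subspace of $A \otimes k$ is spanned by elements of $A$, so $E$ contains no nonzero such subspace.

Put $E_j = E \cap \phi^{-1} E \cap \dots \cap \phi^{-j} E$.
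By Mazur's theorem \cite[Theorem 8.26]{BO}, $H \cap \phi^{-1} H$ is the inverse image of $\mathrm{Fil}^1$ in $H$.
Thus $E_0/E_1 \cong H^2(X_0,\cO)$, compatibly with automorphisms.
The map $\phi^j$ embeds $E_j/E_{j+1}$ in the line $E_0/E_1$.
If $E_j = E_{j+1}$, then $E_j$ is $\phi$-stable and hence zero.
It follows that $E_{\sigma-1}$ is a line $ke$, that $e, \phi e, \dots, \phi^{\sigma-1} e$ is a basis of $E$, and that $\phi^{\sigma-1} e$ generates $E_0/E_1$.

An automorphism $g$ commutes with $\phi$ and satisfies $g^* e = \lambda e$ for some $\lambda \in k$.
It then acts on $H^2(X_0,\cO)$ by $\lambda^{p^{\sigma-1}}$.
If $g$ is symplectic, Serre duality gives $\lambda = 1$, so $g^*$ is the identity on $E$.
Then $(g^* - 1) A \subset E^\perp \cap A = E \cap A = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $d = \max(0, 2\sigma - 17)$, so that $d \leq \sigma - 1$.
By Lemma \ref{lem:ss}(2), $c_1(Z)$ spans a $k$-vector space of dimension at least $\sigma - 1$.
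So there is a subspace $Z' \subset Z$ of dimension $d$ such that $c_1$ is injective on $Z' \otimes k$.
Let $V$ be a complement of $Z$ in $N/pN$.
By the same lemma, $c_1$ is injective on $(V \oplus Z') \otimes k$.
Choose a chain of subspaces
\[
 Z = Z_0 \supset Z_1 \supset \dots \supset Z_{2\sigma - d} = Z',
\]
each of codimension $1$ in the preceding one. Note that $2\sigma - d \leq 17$.

Apply Theorem \ref{thm:lefschetz} seventeen times, starting from $N$ and the ample cone.
At the $i$-th step, for $i \leq 2\sigma - d$, we require the reduction of the sublattice modulo $p$ to be $V \oplus Z_i$.
This is allowed, because $Z(V \oplus Z_{i-1}) = Z_{i-1}$ is not contained in $V \oplus Z_i$.
We arrive at a primitive, admissible, full sublattice $M \subset N$ of rank $5$ that contains an ample class and satisfies $M/pM \subset V \oplus Z'$.
Lemma \ref{lem:lift} gives a lift over $W(k)$ with $\NS(X_{\overline K}) = M$.

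Let $g_0 \in \Auts(X_0)$.
By Lemma \ref{lem:ss}(3) we have $g_0^* \in \Gamma(N)$.
By Proposition \ref{prop:criterion}(1) there is $g \in \Auts(X)$ with $\spe(g)^* = g_0^*$ on $H^2_l = N \otimes \bQ_l$, and so $\spe(g) = g_0$.

By Corollary \ref{cor:roots}(2) and Proposition \ref{prop:criterion}(2), some automorphism of $X$ acts on the $2$-form by $-1$.
Hence the image of $\spe$ contains every automorphism acting on $\omega$ by $\pm 1$.
Conversely, the transcendental lattice of $X$ has odd rank $17$, so every automorphism of $X$ acts on the $2$-form by $\pm 1$ \cite[Corollary 3.3.5]{Huy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
By the Tate conjecture \cite{MP,KM}, $X_0$ either is supersingular or has finite height.
In the first case take the lift constructed above.
In the second take a lift over $W(k)$ with $S = N$ \cite[Corollary 4.2]{LiM}.
Proposition \ref{prop:criterion}(1) applies in both cases.
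Since $\Gamma(N)$ has finite index in $\mathrm{O}(N)$ and $\Aut(X_0)$ acts on $N$ with finite kernel, the image of $\spe$ has finite index.

The last assertion follows from Theorem \ref{thm:main} in the supersingular case.
If $p \geq 23$ and $X_0$ has finite height, then $X_0$ is weakly tame in the sense of Jang,
and all of $\Aut(X_0)$ acts on some lift over $W(k)$ \cite{Jan1}.
\end{proof}

\begin{rem}
In Theorem \ref{thm:main} the general choice of the lift serves only to control the Picard number.
By Proposition \ref{prop:criterion}, the map $\Auts(X) \to \Auts(X_0)$ is surjective
for \emph{every} lift in the $15$-dimensional family to which $M$ extends, over any $\cO_K$.
\end{rem}

\begin{rem} \label{rem:obstruction}
In characteristic $0$, an automorphism of a K3 surface acts on the $2$-form by a root of unity of degree at most $20$ over $\bQ$.
So if $g_0$ is a specialization, the order $m$ of its action on $\omega$ satisfies $\varphi(m) \leq 20$.
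For $p \geq 5$, the supersingular K3 surface of Artin invariant $1$ has an automorphism with $m = p+1$ \cite{Jan1,Jan2}.
Hence for $p > 60$ no lift of this surface has $\spe$ surjective onto $\Aut(X_0)$.
We do not determine in general which automorphisms with $m \geq 3$ and $\varphi(m) \leq 20$ are specializations.
\end{rem}

\section{The Fermat quartic in characteristic $3$} \label{sec:fermat}

Since $M$ imposes only five conditions on a lift, there can be room to lift a non-symplectic automorphism at the same time.

\begin{thm} \label{thm:fermat}
Let $p = 3$ and let $X_0$ be the surface $w^4 + x^4 + y^4 + z^4 = 0$.
Then $X_0$ has a lift over $W(k)$ for which $\spe \colon \Aut(X) \to \Aut(X_0)$ is surjective.
\end{thm}

\begin{proof}
The surface $X_0$ is supersingular with $\sigma = 1$ (see \cite[Section 6]{EO}).
The order of the image of $\Aut(X_0)$ in $\mathrm{GL}(k\omega)$ divides $p^\sigma + 1 = 4$ \cite[Theorem 2.1]{Nyg}.
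The automorphism $\tau \colon w \mapsto \sqrt{-1}\, w$ acts on $\omega$ with order $4$.
So $\Aut(X_0)$ is generated by $\Auts(X_0)$ and $\tau$.
By Lemma \ref{lem:ss}(3) and Proposition \ref{prop:criterion}(1),
it suffices to find a lift to which both $\tau$ and a full sublattice of $N$ extend.

The order of $\tau$ is prime to $p$, and $\tau$ acts on the Fermat quartic over $W(k)$.
So the dimensions of its eigenspaces in Hodge cohomology can be computed over $\bC$.
There the quotient by $\tau^2$ is a del Pezzo surface of degree $2$.
Hence the $\tau^2$-invariant part of $H^2$ has dimension $8$ and is of type $(1,1)$,
and each of the eigenvalues $\pm\sqrt{-1}$ of $\tau$ has multiplicity $7$ in $H^2$ and $6$ in $H^{1,1}$.
Therefore
\[
 \dim H^1(X_0,\Omega^1)^{\tau^2} = 8, \qquad \dim H^1(X_0,T)^{\tau} = 6 .
\]
The deformations of the pair $(X_0,\tau)$ form the fixed locus of $\tau$ in the universal deformation space.
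This locus is formally smooth over $W(k)$ with tangent space $H^1(X_0,T)^\tau$.

Choose a $\tau$-stable complement $V$ of $Z$ in $N/3N$, and write $V = V^+ \perp V^-$ for its decomposition into eigenspaces of $\tau^2$.
Since $V$ is nondegenerate of dimension $20$, the map $c_1$ identifies $V \otimes k$ with $H^1(X_0,\Omega^1)$.
In particular $\dim V^+ = 8$.
The pairing \eqref{eq:pairing} gives a surjection
\[
 \kappa \colon V \otimes k \to \Hom \bigl( H^1(X_0,T)^\tau, H^2(X_0,\cO) \bigr) \cong k^6 .
\]
It vanishes on $V^+$, because $\tau^2$ acts on $H^2(X_0,\cO)$ by $-1$.

So there are $x_1,\dots,x_6 \in V^-$ whose images under $\kappa$ form a basis.
After a change of basis in their span we may assume that they are pairwise orthogonal.
Choose pairwise orthogonal non-isotropic vectors $y_1,\dots,y_6 \in V^+$, and replace $x_i$ by $x_i + y_i$ whenever $q(x_i) = 0$.
The $x_i$ now span a nondegenerate subspace $V_* \subset V$ of dimension $6$, and $\kappa$ is injective on $V_* \otimes k$.

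Apply Theorem \ref{thm:lefschetz} seventeen times with $l_0 = 3$, starting from $N$ and the ample cone.
In the first two steps we cut $N/3N$ down to $V$.
In the next fourteen we follow a chain of nondegenerate subspaces from $V$ to $V_*$.
The last step is arbitrary.
We obtain a full sublattice $M \subset N$ of rank $5$ that contains an ample class and satisfies $M/3M \subset V_*$.

The equations $f_\xi$, for $\xi$ in a basis of $M$, have independent linear parts on $H^1(X_0,T)^\tau$.
So they cut out, in the deformation space of $(X_0,\tau)$, a formally smooth subspace of relative dimension $1$ over $W(k)$.
Any $W(k)$-point of this subspace gives a projective lift to which $\tau$ and $M$ extend.
\end{proof}

\begin{thebibliography}{EOY}

\bibitem[Art]{Art} M.~Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974).

\bibitem[BO]{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

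\bibitem[Bor]{Bor} R.~E.~Borcherds, \emph{Coxeter groups, Lorentzian lattices, and K3 surfaces}, Internat. Math. Res. Notices (1998).

\bibitem[BH]{BH} A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962).

\bibitem[Bra]{Bra} S.~Brandhorst, \emph{Automorphisms of Salem degree 22 on supersingular K3 surfaces of higher Artin invariant}, Math. Res. Lett. \textbf{25} (2018).

\bibitem[Bri]{Bri} B.~Brink, \emph{On centralizers of reflections in Coxeter groups}, Bull. London Math. Soc. \textbf{28} (1996).

\bibitem[BR]{BR} D.~Burns and M.~Rapoport, \emph{On the Torelli problem for k\"ahlerian K-3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975).

\bibitem[CLL]{CLL} B.~Chiarellotto, C.~Lazda, and C.~Liedtke, \emph{A N\'eron--Ogg--Shafarevich criterion for K3 surfaces}, Proc. Lond. Math. Soc. (3) \textbf{119} (2019).

\bibitem[Del]{Del} P.~Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981.

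\bibitem[Eke]{Eke} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991).

\bibitem[EO]{EO} H.~Esnault and K.~Oguiso, \emph{Non-liftability of automorphism groups of a K3 surface in positive characteristic}, Math. Ann. \textbf{363} (2015).

\bibitem[EOY]{EOY} H.~Esnault, K.~Oguiso, and X.~Yu, \emph{Automorphisms of elliptic K3 surfaces and Salem numbers of maximal degree}, Algebr. Geom. \textbf{3} (2016).

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Jan1]{Jan1} J.~Jang, \emph{A lifting of an automorphism of a K3 surface over odd characteristic}, Int. Math. Res. Not. (2017); arXiv:1407.5708.

\bibitem[Jan2]{Jan2} J.~Jang, \emph{The non-symplectic index of supersingular K3 surfaces}, arXiv:1702.02290.

\bibitem[Keu]{Keu} J.~Keum, \emph{Orders of automorphisms of K3 surfaces}, Adv. Math. \textbf{303} (2016).

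\bibitem[KM]{KM} W.~Kim and K.~Madapusi Pera, \emph{2-adic integral canonical models}, Forum Math. Sigma \textbf{4} (2016).

\bibitem[Kne]{Kne} M.~Kneser, \emph{Erzeugung ganzzahliger orthogonaler Gruppen durch Spiegelungen}, Math. Ann. \textbf{255} (1981).

\bibitem[LiM]{LiM} M.~Lieblich and D.~Maulik, \emph{A note on the cone conjecture for K3 surfaces in positive characteristic}, Math. Res. Lett. \textbf{25} (2018).

\bibitem[LM]{LM} C.~Liedtke and Y.~Matsumoto, \emph{Good reduction of K3 surfaces}, Compos. Math. \textbf{154} (2018).

\bibitem[MP]{MP} K.~Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. \textbf{201} (2015).

\bibitem[Mat]{Mat} Y.~Matsumoto, \emph{Extendability of automorphisms of K3 surfaces}, arXiv:1611.02092.

\bibitem[Nyg]{Nyg} N.~O.~Nygaard, \emph{Higher de Rham--Witt complexes of supersingular K3 surfaces}, Compositio Math. \textbf{42} (1980/81).

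\bibitem[Ogu]{Ogu} A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque \textbf{64} (1979).

\bibitem[OM]{OM} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[RS]{RS} A.~N.~Rudakov and I.~R.~Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, Current problems in mathematics \textbf{18}, Akad. Nauk SSSR, 1981.

\bibitem[Sch]{Sch} M.~Sch\"utt, \emph{Dynamics on supersingular K3 surfaces}, Comment. Math. Helv. \textbf{91} (2016).

\bibitem[Shi]{Shi} I.~Shimada, \emph{Automorphisms of supersingular K3 surfaces and Salem polynomials}, Exp. Math. \textbf{25} (2016).

\bibitem[Yu]{Yu} X.~Yu, \emph{Elliptic fibrations on K3 surfaces and Salem numbers of maximal degree}, J. Math. Soc. Japan \textbf{70} (2018).

\bibitem[Zha]{Zha} T.~Zhao, \emph{Extendability of group actions on K3 or Enriques surfaces}, arXiv:2511.21648.

\end{thebibliography}

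\end{document}
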